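# A short proof of the Bader–Muchnik theorem on boundary representations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let Γ be the fundamental group of a closed negatively curved manifold, and let ρ be its representation on $L^2$ of the Patterson–Sullivan measure. The main theorem of Bader and Muchnik says that every bounded positivity-preserving operator is a weak limit of positive combinations of the operators $\rho(g)$. We prove this using the Vitali covering lemma, Poincaré recurrence and the Hahn–Banach theorem. The proof needs no averaging operators, orbit counting, Ahlfors regularity or two-sided Harish-Chandra estimates. It applies unchanged to groups of divergence type acting on CAT(−1) spaces.

## 1. Introduction

Let $M$ be a closed negatively curved manifold and $\Gamma=\pi_1(M)$. Let $B$ be the boundary of the universal cover and $\nu$ the Patterson–Sullivan probability measure on $B$. The *boundary representation* of $\Gamma$ on $H=L^2(B,\nu)$ is
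$$\rho(g)v(x)=\sqrt{P_g(x)}\;v(g^{-1}x),\qquad P_g=\frac{dg_*\nu}{d\nu}.$$
Let $\mathrm{End}^+(H)$ be the cone of bounded operators that send nonnegative functions to nonnegative functions. Let $\mathrm{VN}^+(\rho)$ be the weak operator closure of the set of finite sums $\sum c_g\rho(g)$ with $c_g\ge0$.

**Theorem** (Bader–Muchnik [1, Theorem 3, "main theorem"]). $\mathrm{VN}^+(\rho)=\mathrm{End}^+(H)$.

Their irreducibility and rigidity theorems are consequences; see Section 5.

### Previous proofs

Bader and Muchnik average the operators $\rho(g)/\Xi(g)$ over large annuli in $\Gamma$, where $\Xi(g)=\langle\rho(g)1,1\rangle$. Their proof has four stages:

1. Ahlfors regularity of $\nu$.
2. The Harish-Chandra estimate $\Xi(g)\asymp(1+|g|)e^{-\eta|g|/2}$, where $|g|$ is the displacement of a base point and $\eta$ is the critical exponent.
3. A uniform bound for the norms of the averages, by orbit counting and interpolation.
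4. Identification of the limit, using Margulis' equidistribution theorem.

The simplest earlier proof I know is Garncarek's [11], which covers all non-elementary hyperbolic groups. He avoids Margulis' theorem by taking weighted averages, built from a covering of $B\times B$ by "double shadows". Stages 1–3 remain.

Averaging is also the method of Boyer [6] for convex cocompact groups and rank one lattices, of Boyer–Mayeda [8] for Gibbs measures, of Boucher [4] for harmonic measures, and of Glasner [12] for locally compact hyperbolic groups.

### What is new

We prove the dual statement, so there are no operators to construct or bound, and stages 1–3 disappear. A normalized matrix coefficient is an integral against a probability measure $m_g$:
$$\frac{\langle\rho(g)u,v\rangle}{\Xi(g)}=\int u(g^{-1}x)\,\overline{v(x)}\,dm_g(x).$$
Given essential values $a$ of $u$ and $b$ of $v$, we find a *single* element $g$ such that $u\circ g^{-1}$ is close to $a$ and $v$ is close to $b$ in $L^2(m_g)$. By Hahn–Banach, this is enough. Since only one element is needed, recurrence replaces equidistribution.

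The argument proves the following more general statement. The terms are defined in Section 2.

**Theorem A.** *Let $\Gamma$ act properly by isometries on a proper CAT(−1) space. Let $\nu$ be a conformal probability measure of dimension $\eta>0$ on the boundary, and suppose that $\nu$-almost every point is conical. Then $\mathrm{VN}^+(\rho)=\mathrm{End}^+(H)$.*

For a closed manifold every boundary point is conical, so Theorem A contains the Bader–Muchnik theorem.

The hypothesis also holds for the Patterson–Sullivan measure of any non-elementary discrete group whose critical exponent $\eta$ is finite and satisfies $\sum_g e^{-\eta|g|}=\infty$ [15, Théorème 1.7]. For these groups of *divergence type*, $\nu$ need not be Ahlfors regular and the Bowen–Margulis measure may be infinite. I have not found even irreducibility in this generality in the literature. Section 6 shows that the same proof covers Garncarek's setting.

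Sections 2–4 contain the whole proof of Theorem A and use no result proved in [1]. The convergence of the particular averages in [1, Theorem 4], which was the route to the main theorem there, is neither used nor reproved.

**Sources of the ideas.** Lemma 1 is a form of the Fatou theorem for the square root of the Poisson kernel; see Sjögren [16] for symmetric spaces and Boyer [7] for quasi-convex cocompact groups. Enlarging balls to avoid a doubling hypothesis is a device from non-homogeneous harmonic analysis [14]. The invariant measure in Lemma 2 and its recurrence go back to Hopf and Sullivan [17]. Both lemmas are proved in full below. The new point is that, by duality, they suffice.

## 2. Setting

Let $X$ be a proper CAT(−1) space with base point $p$ and boundary $B$. Put $|g|=d(p,gp)$. Properness of the action means that $\{g:|g|\le t\}$ is finite for every $t$.

We use the following standard facts [5]. The Gromov product
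$$(x|y)=\tfrac12\big(d(p,x)+d(p,y)-d(x,y)\big)$$
extends continuously to $X\cup B$, with values in $[0,\infty]$. The formula $\sigma(x,y)=e^{-(x|y)}$ defines a metric on the compact space $B$. There is $\delta\geq 0$ such that
$$(x|z)\ge\min\{(x|y),(y|z)\}-\delta\qquad(x,y,z\in X\cup B).\tag{1}$$

Write $(g|x)$ for $(gp|x)$. Expanding the definition and passing to the limit gives, for $x,y\in B$,
$$(g|x)+(g^{-1}|g^{-1}x)=|g|,\tag{2}$$
$$(g^{-1}x|g^{-1}y)=(x|y)+|g|-(g|x)-(g|y).\tag{3}$$
In particular $0\le(g|x)\le|g|$.

A Borel probability measure $\nu$ on $B$ is *conformal of dimension $\eta$* if $g_*\nu=P_g\,\nu$ for all $g$, with
$$P_g(x)=e^{\eta(2(g|x)-|g|)}.\tag{4}$$
This is the defining property of the Patterson–Sullivan measure.

The *$R$-shadow* of $g$ is
$$S_R(g)=\{x\in B:(g|x)\ge|g|-R\}.$$
Let $\Lambda_R$ be the set of points that lie in $S_R(g)$ for infinitely many $g$. A point is *conical* if it lies in some $\Lambda_R$.

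Suppose that $\Gamma\backslash X$ has finite diameter $\Delta$. Each point $q$ of the ray $[p,x)$ is within $\Delta$ of some $gp$, and then $(g|x)\ge d(p,q)-\Delta\ge|g|-2\Delta$. Hence $\Lambda_{2\Delta}=B$ in the setting of Bader and Muchnik.

Finally, define the probability measures
$$m_g=\Xi(g)^{-1}\sqrt{P_g}\;\nu .$$
By (4), $m_g$ is the normalization of $e^{\eta(g|x)}d\nu(x)$. Unitarity gives $\langle\rho(g)\psi,1\rangle=\langle\psi,\rho(g^{-1})1\rangle$ for bounded $\psi$. It follows that $\Xi(g)=\Xi(g^{-1})$ and that, for every measurable $\psi\ge0$,
$$\int\psi(g^{-1}x)\,dm_g(x)=\int\psi\,dm_{g^{-1}}.\tag{5}$$

We also use Vitali's $5r$-covering lemma [13, Theorem 1.2]. It says that any family of balls of bounded radii in a separable metric space has a countable disjoint subfamily whose fivefold enlargements cover the union of the family.

## 3. Two lemmas

Assume the hypotheses of Theorem A.

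**Lemma 1.** *Let $0\le f\in L^1(\nu)$ vanish on a set of positive measure. Then there is a set $E\subset B$ of positive measure such that, for every $R\ge 0$,*
$$\int f\,dm_g\to0\quad\text{as } |g|\to\infty \text{ with } S_R(g)\cap E\ne\emptyset .$$

*Proof.* Let $D(\xi,r)$ denote the open ball in $(B,\sigma)$. Put
$$k_t(\xi,x)=\max\{\sigma(\xi,x),e^{-t}\}^{-\eta},\qquad I_tf(\xi)=\int k_t(\xi,x)f(x)\,d\nu(x).$$
If $\xi\in S_R(g)$, then (1) and $(g|x)\le|g|$ give
$$(g|x)\ge\min\{(\xi|x),|g|\}-R-\delta,\qquad \min\{(\xi|x),|g|\}\ge(g|x)-R-\delta .$$
So, with $C=e^{\eta(R+\delta)}$,
$$C^{-1}k_{|g|}(\xi,x)\le e^{\eta(g|x)}\le C\,k_{|g|}(\xi,x).\tag{6}$$
Consequently
$$\int f\,dm_g\le C^2\,\frac{I_{|g|}f(\xi)}{I_{|g|}1(\xi)}\qquad(\xi\in S_R(g)).$$

Choose a closed set $K$ of positive measure on which $f=0$. It suffices to show that $I_tf/I_t1\to0$ almost everywhere on $K$ as $t\to\infty$. Indeed, the values $t=|g|$ form a sequence tending to infinity. By Egorov's theorem, the convergence along this sequence is then uniform on some $E\subset K$ of positive measure.

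*The denominator.* We claim that $I_t1(\xi)\to\infty$ for every conical $\xi$. Otherwise $k=\sigma(\xi,\cdot)^{-\eta}$ is integrable, by monotone convergence. Choose $R$ with $\xi\in\Lambda_R$, and let $|g|\to\infty$ with $\xi\in S_R(g)$. By (4) and (6),
$$P_g\le e^{\eta(g|\cdot)}\le Ck\qquad\text{and}\qquad P_g\le C^2k^2e^{-\eta|g|}\to0\ \text{ a.e.}$$
Dominated convergence now contradicts $\int P_g\,d\nu=1$.

*The numerator.* Fix $\varepsilon>0$. Call a ball $D(\xi,r)$ with $\xi\in K$ *bad* if
$$\int_{D(\xi,r)}f\,d\nu>\varepsilon\,\nu(D(\xi,5r)).$$
By the covering lemma, the union of the bad balls of radius less than $s$ has measure at most
$$\varepsilon^{-1}\int_{\{\sigma(\cdot,K)<s\}}f\,d\nu .$$
As $s\to0$, this tends to $\varepsilon^{-1}\int_Kf\,d\nu=0$. So for almost every $\xi\in K$ there is $s>0$ such that no ball $D(\xi,r)$ with $r<s$ is bad. For such $\xi$, write
$$k_t(\xi,x)=\eta\int_{e^{-t}}^\infty \mathbf 1_{D(\xi,r)}(x)\,\frac{dr}{r^{\eta+1}}$$
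and treat $r\ge s$ and $r<s$ separately. This gives
$$I_tf(\xi)\le s^{-\eta}\|f\|_1+\varepsilon\eta\int_{e^{-t}}^\infty\nu(D(\xi,5r))\frac{dr}{r^{\eta+1}}\le s^{-\eta}\|f\|_1+5^\eta\varepsilon\,I_t1(\xi).$$
Hence $\limsup_t I_tf/I_t1\le5^\eta\varepsilon$ almost everywhere on $K$. Let $\varepsilon\to0$ along a sequence. ∎

**Lemma 2.** *Let $E,F\subset B$ have positive measure. Then there are $R'\geq 0$ and infinitely many $g\in\Gamma$ such that $S_{R'}(g)$ meets $E$ and $S_{R'}(g^{-1})$ meets $F$.*

*Proof.* The measure $\nu$ has no atoms. Indeed, if $\xi\in\Lambda_R$, then $1\ge g_*\nu(\{\xi\})\ge e^{\eta(|g|-2R)}\nu(\{\xi\})$ for infinitely many $g$. So the diagonal of $B\times B$ is null for $\nu\otimes\nu$. By (3) and (4), the measure
$$d\mu(x,y)=e^{2\eta(x|y)}\,d\nu(x)\,d\nu(y)$$
on the complement of the diagonal is $\Gamma$-invariant. Put
$$W=\{(x,y)\in E\times F: x\in\Lambda_R,\ (x|y)\le R\},\qquad \Omega=\{(x,y):(x|y)\le2R\},$$
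with $R$ so large that $\mu(W)>0$. Note that $\mu(\Omega)<\infty$.

If $w=(x,y)\in W$ and $x\in S_R(g)$, then $g^{-1}w\in\Omega$ by (3). For each $w\in W$ this happens for infinitely many $g$. Therefore
$$\int_\Omega\sum_g\mathbf 1_{g^{-1}W}\,d\mu=\int_W\sum_g\mathbf 1_{g\Omega}\,d\mu=\infty .\tag{7}$$
Since $\mu(\Omega)<\infty$, for every $N$ there are distinct $g_1,\dots,g_N$ with $\bigcap_i g_i^{-1}W\neq\emptyset$. Then $W$ meets each $g_1g_i^{-1}W$. So $W\cap gW\ne\emptyset$ for infinitely many $g$.

Take such a $g$ and a pair $(x,y)\in W\cap gW$, and put $R'=R+\delta$. By (1),
$$\min\{(g|x),(g|y)\}\le R'.$$
The same inequality holds for $g^{-1}$ and the pair $(g^{-1}x,g^{-1}y)\in W$. By (2), it reads
$$\max\{(g|x),(g|y)\}\ge|g|-R'.$$
Using (2) once more, we have two cases.

- If $(g|x)\ge(g|y)$, then $x\in S_{R'}(g)\cap E$ and $g^{-1}y\in S_{R'}(g^{-1})\cap F$.
- Otherwise, $g^{-1}x\in S_{R'}(g^{-1})\cap E$ and $y\in S_{R'}(g)\cap F$.

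Thus $g$ or $g^{-1}$ has the required property. ∎

## 4. Proof of Theorem A

The set $\mathrm{End}^+(H)$ is a weakly closed convex cone containing $\rho(\Gamma)$, so it contains $\mathrm{VN}^+(\rho)$.

For the converse, let $\varphi$ be a real-linear functional, continuous in the weak operator topology, with $\varphi(\rho(g))\ge0$ for all $g$. By the Hahn–Banach theorem, it suffices to show that $\varphi\ge0$ on $\mathrm{End}^+(H)$. Every such functional has the form
$$\varphi(T)=\operatorname{Re}\sum_{i=1}^n\langle Tu_i,v_i\rangle .$$
Regard $u=(u_i)$ and $v=(v_i)$ as elements of $L^2(B,\nu;\mathbb C^n)$. Write $a\cdot b=\operatorname{Re}\sum a_i\overline{b_i}$ for the Euclidean inner product on $\mathbb C^n$. The assumption on $\varphi$ says that
$$\int u(g^{-1}x)\cdot v(x)\,dm_g(x)\ge0\qquad\text{for all }g\in\Gamma.\tag{8}$$

Recall that $a$ is an *essential value* of $u$ if every neighbourhood of $a$ has a preimage of positive measure.

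**Claim.** *If $a$ is an essential value of $u$ and $b$ is an essential value of $v$, then $a\cdot b\ge0$.*

Fix $\varepsilon>0$. The integrable functions
$$f=\max\{|v-b|^2-\varepsilon,\,0\},\qquad h=\max\{|u-a|^2-\varepsilon,\,0\}$$
each vanish on a set of positive measure. Lemma 1 provides a set $E$ for $f$ and a set $F$ for $h$. Applying Lemma 2 to these sets, we find $g$ with $\int f\,dm_g\le\varepsilon$ and $\int h\,dm_{g^{-1}}\le\varepsilon$. With (5), this gives
$$\int|v-b|^2\,dm_g\le2\varepsilon,\qquad\int|u\circ g^{-1}-a|^2\,dm_g\le2\varepsilon .$$
By (8) and the Cauchy–Schwarz inequality,
$$0\le\int(u\circ g^{-1})\cdot v\,dm_g\le a\cdot b+\sqrt{2\varepsilon}\,(|a|+|b|)+2\varepsilon .$$
Letting $\varepsilon\to0$ proves the claim.

Now let $T\in\mathrm{End}^+(H)$. For almost every $x$, the vectors $u(x)$ and $v(x)$ are essential values of $u$ and $v$. So $u$ and $v$ are $L^2$-limits of simple functions $\sum_j a^j\mathbf 1_{U_j}$ and $\sum_l b^l\mathbf 1_{V_l}$, where the $a^j$ are essential values of $u$ and the $b^l$ are essential values of $v$. Hence $\varphi(T)$ is a limit of sums
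$$\sum_{j,l}(a^j\cdot b^l)\,\langle T\mathbf 1_{U_j},\mathbf 1_{V_l}\rangle .$$
Every term is nonnegative, so $\varphi(T)\ge0$. ∎

## 5. Irreducibility and rigidity

For completeness we deduce Theorems 1 and 2 of [1], essentially as is done there.

**Corollary 3.** *Under the hypotheses of Theorem A, $\rho$ is irreducible.*

*Proof.* A closed invariant subspace is preserved by $\mathrm{VN}^+(\rho)$. By Theorem A it is preserved by the operators $\langle\cdot,u\rangle v$ with $u,v\ge0$, and hence by all operators of rank one. So it is $0$ or $H$. ∎

**Corollary 4.** *Let $(B,\nu)$ and $(B',\nu')$ come from two actions of $\Gamma$ as in Theorem A. Then $\rho$ and $\rho'$ are unitarily equivalent if and only if there is a $\Gamma$-equivariant, measure class preserving measurable isomorphism $\theta:B\to B'$, defined modulo null sets.*

*Proof.* Given $\theta$, the map $v\mapsto(d\theta_*\nu/d\nu')^{1/2}\,v\circ\theta^{-1}$ is a unitary intertwiner.

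Conversely, by Theorem A, conjugation by a unitary intertwiner maps $\mathrm{End}^+(H)$ onto $\mathrm{End}^+(H')$. The operators $M_A$ of multiplication by indicator functions are exactly the idempotents $Q$ with $Q,\,1-Q\in\mathrm{End}^+(H)$. Indeed, such a $Q$ satisfies $0\le Q\mathbf 1_A\le\mathbf 1_A$ for every $A$. Applying this to $A$ and its complement gives $Q\mathbf 1_A=\mathbf 1_A\,Q1$. So $Q$ is multiplication by $Q1$, which is an indicator function because $Q^2=Q$.

The conjugation therefore induces an isomorphism of the Boolean algebras of measurable sets modulo null sets. It is equivariant because $\rho(g)M_A\rho(g)^{-1}=M_{gA}$. By von Neumann's point realization theorem, it comes from a measure class preserving isomorphism $\theta$. This map is unique almost everywhere, and hence equivariant. ∎

For two closed negatively curved manifolds with fundamental group $\Gamma$, such a $\theta$ exists if and only if the marked length spectra are proportional. This is Furman's theorem [10], in the form quoted in [1, Theorem 5]. Combined with Corollary 4, exactly as in [1], it shows that the boundary representations are equivalent if and only if the marked length spectra are proportional.

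## 6. Gromov hyperbolic spaces

The proof tolerates bounded errors in (2)–(4).

**Theorem B.** *Let $\Gamma$ act properly by isometries on a proper, roughly geodesic, Gromov hyperbolic space. Let $\nu$ be a quasi-invariant probability measure on the boundary. Suppose that, for some $\eta>0$, equation (4) holds almost everywhere up to a multiplicative constant independent of $g$. Suppose also that almost every point is conical. Then $\mathrm{VN}^+(\rho)=\mathrm{End}^+(H)$, and $\rho$ is irreducible.*

*Proof.* Extend the Gromov product to the boundary as the infimum of its lower limits along sequences. This extension is lower semicontinuous, hence Borel, and satisfies $0\le(g|x)\le|g|$. Inequality (1) holds for some $\delta$, and (2) and (3) hold up to a uniform additive constant $c$. After multiplying the metric by a small constant, and dividing $\eta$ by that constant, there is a metric $\sigma\asymp e^{-(\cdot|\cdot)}$ on $B$. For these standard facts see [3].

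In Lemma 1, the constant in (6) and the two bounds for $P_g$ change by bounded factors.

In Lemma 2, the inequality excluding atoms gains a constant factor. We have $g_*\mu\asymp\mu$ uniformly in $g$, so the two integrals in (7) are comparable. Define $\Omega$ with $2R+c$ in place of $2R$; then both integrals are still infinite. The last paragraph of that proof gives the conclusion with $R'+c$ in place of $R'$.

Identity (5) remains exact, since it uses only unitarity. So Section 4 and Corollary 3 are unchanged. ∎

In particular, let $\Gamma$ be a non-elementary hyperbolic group with a left-invariant hyperbolic metric quasi-isometric to a word metric. This space is roughly geodesic, and its Patterson–Sullivan measure satisfies (4) up to a constant, with $\eta>0$ [2, 9]. Every boundary point is the endpoint of a rough geodesic ray in $\Gamma$, and so is conical. Theorem B therefore contains Garncarek's irreducibility theorem [11].
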